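\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Ge}{\geqslant}
\newcommand{\Le}{\leqslant}
\newcommand{\CC}{\mathbb C}
\newcommand{\DD}{\mathbb D}
\newcommand{\TT}{\mathbb T}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\sM}{\mathscr M}
\newcommand{\sX}{\mathscr X}
\newcommand{\sY}{\mathscr Y}
\newcommand{\inp}[2]{\langle #1,\,#2\rangle}

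\begin{document}

\title[Arbitrary toral $2$-isometries]{Dirichlet-type spaces of the polydisc\\ and arbitrary toral $2$-isometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Dirichlet-type spaces, toral $2$-isometry, wandering subspace, Gleason's problem, Brownian unitary}

\begin{abstract}
Bera, Chavan and Ghara represented a cyclic analytic toral $2$-isometric pair on a Dirichlet-type space $\cD(\mu_1,\mu_2)$, assuming that the cyclic vector spans a wandering subspace. We remove the wandering hypothesis, as well as cyclicity and analyticity, in any number $d$ of variables. The model is given by $d$ positive measures and one distribution on the $d$-torus. We determine the possible data in two cases. Under a one-sided wandering condition they are described by Carleson conditions, and Gleason's problem can be solved over the whole polydisc. For circular pairs they are described by an arbitrary sequence of Schur parameters. We then show that the distribution cannot be avoided: there is an explicit cyclic analytic toral $2$-isometry which is not even similar to a part of the multiplication pair on any first-order Dirichlet space with positive weights. Finally, we show that the Agler--Stankus extension theorem fails for toral $2$-isometries, even up to similarity.
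\end{abstract}

\maketitle

\section{Introduction and preliminaries}

This paper examines what becomes of Richter's representation theorem \cite[Theorem~5.1]{R1991} on the polydisc when no wandering hypothesis is imposed. We write $\DD$ for the open unit disc, $\TT$ for the unit circle, $dA$ for normalized area measure on $\DD$, and $m_k$ for normalized Lebesgue measure on $\TT^k$. We begin with the operator-theoretic notions involved.

Let $T=(T_1,\ldots,T_d)$ be a commuting tuple of bounded operators on a complex Hilbert space $\cH$, and put $\Delta_j=T_j^*T_j-I$. The tuple $T$ is a \emph{toral $2$-isometry} (see \cite{AS1999,BCG}) if
\begin{equation}\label{toral}
T_i^*\Delta_jT_i=\Delta_j,\qquad i,j=1,\ldots,d.
\end{equation}
It is \emph{analytic} if $\bigcap_k\sum_{|\alpha|=k}T^\alpha\cH=\{0\}$. We set $\ker T^*=\bigcap_j\ker T_j^*$. A closed subspace $\cE$ is \emph{generating} if $\bigvee_{\alpha\in\ZZ_+^d}T^\alpha\cE=\cH$. Thus $\cH$ is always generating, and a cyclic vector spans a generating subspace. We say that $T$ is \emph{similar to a part} of a tuple $B$ if $XT_j=B_jX$ for all $j$, where $X$ is a bounded operator which is bounded below.

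The first of the next two notions is \cite[Definition~1.5]{BCG}. The second is a weaker, one-sided version of it.

\begin{definition}\label{def-w}
A closed subspace $\cE$ is \emph{wandering} for $T$ if $T^\alpha\cE\perp T^\beta\cE$ whenever $\alpha_i=0\neq\beta_i$ for some $i$. Put
\[
\cH_j=\bigvee_{\alpha_j,\ldots,\alpha_d\Ge0}T_j^{\alpha_j}\cdots T_d^{\alpha_d}\cE\quad(1\Le j\Le d),\qquad \cH_{d+1}=\cE .
\]
We call $\cE$ \emph{semi-wandering} if $\cH_{j+1}\perp T_j\cH_j$ for $j=1,\ldots,d$.
\end{definition}

In one variable $\ker T^*$ is always wandering, and every analytic $2$-isometry is the shift on a harmonically weighted Dirichlet space \cite{R1991,O2004}. Bera, Chavan and Ghara \cite{BCG} introduced spaces $\cD(\mu_1,\mu_2)$ on $\DD^2$, where $\mu_1,\mu_2$ are positive measures on $\TT$. By \cite[Theorem~2.4]{BCG}, these spaces model the analytic toral $2$-isometric pairs for which $\ker T^*$ is wandering and is spanned by a cyclic vector. Bhattacharjee, Gupta and Venugopal \cite[Theorem~3.3]{BGV2} allowed higher multiplicity. Their vector-valued spaces $\cD_\cE(\mu_1,\mu_2)$ model the analytic toral $2$-isometric pairs which are \emph{left-inverse commuting}, that is, $T_j$ commutes with $(T_i^*T_i)^{-1}T_i^*$ for $i\ne j$ (see \cite{BGV1}). This condition again makes $\ker T^*$ wandering. Recently, Bera and Ghara \cite{BG} solved Gleason's problem for $\cD(\mu_1,\mu_2)$ over the whole bidisc and found the essential spectrum of the multiplication pair, answering a question from \cite{BCG}.

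To go beyond the wandering case we need a larger family of spaces. Let $\cE[z]$ denote the polynomials $p=\sum_\alpha z^\alpha p_\alpha$ in $z_1,\ldots,z_d$ with coefficients in a Hilbert space $\cE$. By a \emph{measure} we mean a weakly countably additive Borel measure whose values are bounded positive operators. For $\cE=\CC$ this is a finite positive measure. Integrals $\int\inp{d\nu\,f}{f}$ will occur only for functions $f$ with values in a finite-dimensional subspace, so they are integrals against matrix measures.

A \emph{hermitian distribution} $u$ on $\TT^d$ is a family $\hat u(\gamma)\in\mathcal B(\cE)$, $\gamma\in\ZZ^d$, of polynomial growth, such that $\hat u(-\gamma)=\hat u(\gamma)^*$. A measure $\nu$ on $\TT^d$ defines one by $\hat\nu(\gamma)=\int\zeta^{-\gamma}d\nu(\zeta)$. We put
\[
u[p]=\sum_{\alpha,\beta}\inp{\hat u(\beta-\alpha)p_\alpha}{p_\beta},\qquad p\in\cE[z],
\]
so that $\nu[p]=\int_{\TT^d}\inp{d\nu\,p}{p}$. We identify $m_d$ with $m_dI_\cE$. Then $m_d[p]=\|p\|_{H^2}^2$.

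\begin{definition}\label{def-D}
Let $\nu=(\nu_1,\ldots,\nu_d)$ be a tuple of $\mathcal B(\cE)$-valued measures on $\TT^d$. The \emph{Dirichlet integral} of $p\in\cE[z]$ is
\[
D_\nu(p)=\sum_{j=1}^d\int_\DD\int_{\TT^d}\frac{1-|w|^2}{|\zeta_j-w|^2}\,
\inp{d\nu_j(\zeta)\,\partial_jp(\zeta^{j,w})}{\partial_jp(\zeta^{j,w})}\,dA(w),
\]
where $\zeta^{j,w}$ is $\zeta$ with its $j$th coordinate replaced by $w$. For a hermitian distribution $u$, called the \emph{potential}, let
\[
Q_{u,\nu}(p)=u[p]+D_\nu(p).
\]
The pair $(u,\nu)$ is \emph{admissible} if $\hat u(0)=I$ and, for some $\epsilon>0$,
\begin{equation}\label{adm}
\epsilon\sum_{j=1}^d\nu_j[p]\Le Q_{u,\nu}(p),\qquad p\in\cE[z].
\end{equation}
In this case $\cD_\cE(u;\nu)$ denotes the completion of $\cE[z]$, modulo null vectors, with respect to $Q_{u,\nu}$.
\end{definition}

Throughout, $\sM_z=(\sM_{z_1},\ldots,\sM_{z_d})$ is the tuple of multiplications by the coordinates. A quadratic form and its polarization are denoted by the same letter. Let $L_jp=(p-p|_{z_j=0})/z_j$.

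\begin{lemma}\label{lem-gram}
For $x,y\in\cE$, $\alpha,\beta\in\ZZ_+^d$ and $p\in\cE[z]$,
\begin{gather}
Q_{u,\nu}(z^\alpha x,z^\beta y)=\Big\langle\Big(\hat u(\beta-\alpha)+\sum_{j=1}^d\min\{\alpha_j,\beta_j\}\,\hat\nu_j(\beta-\alpha)\Big)x,\,y\Big\rangle,\label{gram}\\
Q_{u,\nu}(z_jp)=Q_{u,\nu}(p)+\nu_j[p],\label{richter}\\
D_\nu(p)=\sum_{j=1}^d\sum_{k\Ge1}\nu_j[L_j^kp].\label{tails}
\end{gather}
\end{lemma}

\begin{proof}
For $k,l\Ge1$ and $\zeta\in\TT$, integration in polar coordinates gives
\[
kl\int_\DD w^{k-1}\overline w^{\,l-1}\frac{1-|w|^2}{|\zeta-w|^2}\,dA(w)=\min\{k,l\}\,\zeta^{k-l}.
\]
This yields \eqref{gram}. The other two formulas follow from \eqref{gram} on comparing the polarized forms on monomials.
\end{proof}

If $d=2$, $u=m_2$, $\nu_1=\mu_1\times m_1$ and $\nu_2=m_1\times\mu_2$, then $Q_{u,\nu}$ is the squared norm of $\cD(\mu_1,\mu_2)$, or of $\cD_\cE(\mu_1,\mu_2)$. Polynomials are dense in these spaces (see \cite[Theorem~2.1]{BCG}, \cite{BGV2}), so they are special cases of Definition~\ref{def-D}.

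One would prefer a model built from positive weights alone. To decide whether there is one, we adopt a deliberately wide notion.

\begin{definition}\label{def-first}
For a Hilbert space $\cF$ and $f\in\cF[z]$, put $Jf=(f,\partial_1f,\ldots,\partial_df)$ and $Kf(z,w)=(f(z),f(w))$. A \emph{first-order Dirichlet form} on $\cF[z]$ is a pointwise limit of forms
\begin{equation}\label{first}
f\longmapsto\int_{\overline\DD^d}\inp{d\Theta\,Jf}{Jf}+\int_{\overline\DD^d\times\overline\DD^d}\inp{d\Xi\,Kf}{Kf},
\end{equation}
where $\Theta$ and $\Xi$ are measures with values in $\mathcal B(\cF^{d+1})$ and $\mathcal B(\cF^2)$, respectively. The completion of $\cF[z]$, modulo null vectors, with respect to such a form is a \emph{first-order Dirichlet space}, provided that $\sM_z$ is bounded on it.
\end{definition}

This covers gradient integrals with arbitrary positive matrix weights, double integrals of Douglas type, and every $\cD_\cE(u;\nu)$ whose potential is a measure. In particular, it covers all the spaces $\cD_\cE(\mu_1,\mu_2)$.

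We need three more notions. A \emph{Brownian unitary} is an operator
\begin{equation}\label{brown}
\begin{pmatrix}V&\sigma E\\0&U\end{pmatrix}\quad\text{on }\cK'\oplus\cK'',
\end{equation}
where $\sigma>0$, $U$ is unitary, $V$ and $E$ are isometries, and $\operatorname{ran}E=\ker V^*$. We allow $\cK''=\{0\}$. Brownian unitaries are $2$-isometries, and Agler and Stankus proved that every $2$-isometry extends to one \cite[Theorem~5.80]{AS1995}.

We say that \emph{Gleason's problem can be solved} for a space of holomorphic functions on $\DD^d$ if, for every $f$ in the space and every $w\in\DD^d$, there are $g_1,\ldots,g_d$ in the space with $f=f(w)+\sum_j(z_j-w_j)g_j$. Finally, $T^*$ belongs to the \emph{Cowen--Douglas class} ${\bf B}_n(\DD^d)$ precisely when the spaces $\sum_j(T_j-w_j)\cH$, $w\in\DD^d$, are closed, have codimension $n$, and have zero intersection.

\section{Statements of main theorems}

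The first theorem applies to every toral $2$-isometry.

\begin{theorem}[A representation theorem]\label{thm-model}
Let $T$ be a commuting $d$-tuple on $\cH$ with a generating subspace $\cE$. The following statements are equivalent:
\begin{enumerate}[\rm(i)]
\item $T$ is a toral $2$-isometry,
\item there is an admissible pair $(u,\nu)$ such that $z^\alpha x\mapsto T^\alpha x$, $x\in\cE$, extends to a unitary from $\cD_\cE(u;\nu)$ onto $\cH$ intertwining $\sM_z$ and $T$.
\end{enumerate}
The pair $(u,\nu)$ is determined by $(T,\cE)$, and every admissible pair occurs. Moreover,
\begin{enumerate}[\rm(a)]
\item $\cE=\ker T^*$ if and only if $\hat u(\gamma)=0$ for all $\gamma\in\ZZ_+^d\setminus\{0\}$,
\item $\cE$ is semi-wandering if and only if $u=m_d$ and each $\nu_j$ is the product of $m_{j-1}$ in $\zeta_1,\ldots,\zeta_{j-1}$ with a measure in $\zeta_j,\ldots,\zeta_d$,
\item $\cE$ is wandering if and only if $u=m_d$ and each $\nu_j$ is the product of a measure in $\zeta_j$ with $m_{d-1}$ in the other variables.
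\end{enumerate}
\end{theorem}

Distributions were used to model a single $m$-isometry by Agler \cite{A1990} and by Agler and Stankus \cite{AS1995}. Condition \eqref{adm} is patterned on Rydhe's allowable tuples \cite[Theorem~3.1]{Ry}. As in that setting, the representation itself has a short proof, and the issue is to understand the data. The next two theorems solve \eqref{adm} for two large classes.

Call $\nu$ \emph{triangular} if it has the form described in (b). For such $\nu$, consider the Carleson conditions
\begin{equation}\label{carleson}
\nu_j[q]\Le C\big(\|q\|_{H^2}^2+D_\nu(q)\big),\qquad q\in\cE[z_{j+1},\ldots,z_d],\quad 1\Le j<d.
\end{equation}
The right-hand side involves only $\nu_{j+1},\ldots,\nu_d$. Hence the measures can be chosen one after another, starting from $\nu_d$.

\begin{theorem}\label{thm-tri}
Let $T$ be a toral $2$-isometric $d$-tuple and let $\cE=\ker T^*$. The following statements are equivalent:
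\begin{enumerate}[\rm(i)]
\item $T$ has a generating semi-wandering subspace,
\item $T_1,\ldots,T_d$ are analytic, and $T_j$ maps $\ker T_1^*\cap\cdots\cap\ker T_{j-1}^*$ into itself for $j=2,\ldots,d$,
\item $T$ is unitarily equivalent to $\sM_z$ on $\cD_\cE(m_d;\nu)$ for a triangular $\nu$ satisfying \eqref{carleson}.
\end{enumerate}
For every triangular $\nu$ satisfying \eqref{carleson}, the pair $(m_d,\nu)$ is admissible, and $\cD_\cE(m_d;\nu)$ is a reproducing kernel Hilbert space of $\cE$-valued holomorphic functions on $\DD^d$ for which Gleason's problem can be solved.
\end{theorem}

Left-inverse commutativity makes $\ker T_i^*$ invariant under $T_j$ for all $d(d-1)$ pairs $i\ne j$, whereas (ii) has only $d-1$ invariance conditions. For $d=2$ and $\cE=\CC$, the data in (iii) are $\nu_2=m_1\times\mu$, with $\mu$ arbitrary, and \emph{any} measure $\nu_1$ on $\TT^2$ whose second marginal is a Carleson measure for Richter's space $\cD(\mu)$. This class is strictly larger than those of \cite{BCG,BGV2}, even up to similarity (see Remark~\ref{rmk-larger}).

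The second class involves no wandering condition of any kind. Let $d=2$ and $\cE=\CC$. Write $\cP_n$ for the homogeneous polynomials of degree $n$, with $\cP_{-1}=\{0\}$. A distribution on $\TT^2$ is \emph{circular} if its Fourier coefficients vanish off the line $\gamma_1+\gamma_2=0$. By \eqref{gram}, $u,\nu_1,\nu_2$ are all circular exactly when the spaces $\cP_n$ are mutually orthogonal.

\begin{theorem}\label{thm-schur}
Let $\nu=(\nu_1,\nu_2)$ be any pair of circular measures. The circular potentials $u$ for which $(u,\nu)$ is admissible are exactly the distributions $u=v+\epsilon(\nu_1+\nu_2)$ obtained as follows. Choose $\epsilon>0$ with $c_0:=1-\epsilon(\nu_1+\nu_2)(\TT^2)\Ge0$, and choose any sequence $(a_n)_{n\Ge1}$ in $\overline\DD$. Let $v$ be the circular hermitian distribution with $\hat v(-n,n)=c_n$ for $n\Ge0$, where
\begin{equation}\label{schur}
c_n=Q(r_1,r_2)+a_n\,Q(z_1^n-r_1)^{1/2}\,Q(z_2^n-r_2)^{1/2},\qquad n\Ge1.
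\end{equation}
Here $Q=Q_{v,\nu}$, and $r_j$ is a $Q$-orthogonal projection of $z_j^n$ on $z_1z_2\cP_{n-2}$. The right-hand side of \eqref{schur} depends only on $\nu$, $a_n$ and $c_0,\ldots,c_{n-1}$.
\end{theorem}

The full analog of Richter's theorem would say that an analytic toral $2$-isometry with a cyclic vector in $\ker T^*$ lives on a Dirichlet space with positive weights. This is false, even if similarities and restrictions are allowed.

\begin{theorem}\label{thm-X}
Let $\sX$ be the space of all $f\in H^2(\DD^2)$ for which
\[
\|f\|_{\sX}^2:=\|f\|_{H^2(\DD^2)}^2+\Big\|\frac{f(z_1,z_1)-2f(z_1,z_2)+f(z_2,z_2)}{z_1-z_2}\Big\|_{H^2(\DD^2)}^2<\infty .
\]
Then $\sM_z$ on $\sX$ is an analytic toral $2$-isometry, $\ker\sM_z^*$ is spanned by the cyclic vector $1$, and $\sM_z^*\in{\bf B}_1(\DD^2)$. However, $\sM_z$ is not similar to a part of the multiplication pair on any first-order Dirichlet space.
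\end{theorem}

Note that this pair satisfies every requirement in (i) and (ii) of \cite[Theorem~2.4]{BCG} except the wandering condition. The other classical model for $2$-isometries fails in two variables as well.

\begin{theorem}\label{thm-Y}
There is a reproducing kernel Hilbert space $\sY\subseteq H^2(\DD^2)$ with the following properties. The pair $\sM_z$ on $\sY$ is an analytic toral $2$-isometry, and $\ker\sM_z^*$ is spanned by the cyclic vector $1$. If $B_1,B_2$ are commuting $2$-isometries and at least one of them is a Brownian unitary, then $\sM_z$ is not similar to a part of $(B_1,B_2)$.
\end{theorem}

Sections~\ref{S3}--\ref{S7} contain the proofs and some consequences (see Corollaries~\ref{cor-inv}, \ref{cor-BCG} and \ref{cor-CD}). The last section records what remains open.

\section{Proof of Theorem~\ref{thm-model} and its consequences}\label{S3}

For $\gamma\in\ZZ^d$, let $\gamma^+,\gamma^-\in\ZZ_+^d$ be its positive and negative parts. Let $e_1,\ldots,e_d$ be the standard basis of $\ZZ^d$, and let $P_\cE$ be the orthogonal projection onto $\cE$.

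\begin{proof}[Proof of Theorem~\ref{thm-model}]
(i)$\Rightarrow$(ii) By \eqref{toral} and induction on $|\kappa|$ (cf.\ \cite[Lemma~6.1]{BCG}),
\begin{equation}\label{moment}
T^{*\kappa}T^\kappa=I+\sum_{j=1}^d\kappa_j\Delta_j,\qquad\kappa\in\ZZ_+^d.
\end{equation}
Taking $\kappa=ne_j$ and letting $n\to\infty$ shows that $\Delta_j\Ge0$. By \eqref{toral}, the operator $P_\cE T^{*\beta}\Delta_jT^\alpha|_\cE$ depends only on $\beta-\alpha$. Call it $\phi_j(\beta-\alpha)$. For $p\in\cE[z]$ put $Wp=\sum_\alpha T^\alpha p_\alpha$. Then
\[
\sum_{\alpha,\beta}\inp{\phi_j(\beta-\alpha)p_\alpha}{p_\beta}=\inp{\Delta_jWp}{Wp}\Ge0 .
\]
Every finite subset of $\ZZ^d$ has a translate in $\ZZ_+^d$, so $\phi_j$ is positive definite on $\ZZ^d$. By Naimark's dilation theorem \cite[Theorem~4.8]{P} and the spectral theorem, $\phi_j=\hat\nu_j$ for a measure $\nu_j$ on $\TT^d$. Next, define
\[
\hat u(\gamma)=P_\cE T^{*\gamma^+}T^{\gamma^-}|_\cE,\qquad\gamma\in\ZZ^d.
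\]
Then $\hat u(0)=I$ and $\hat u(-\gamma)=\hat u(\gamma)^*$. By \eqref{moment},
\begin{equation}\label{growth}
\|\hat u(\gamma)\|\Le\tfrac12\big(\|T^{\gamma^+}|_\cE\|^2+\|T^{\gamma^-}|_\cE\|^2\big)\Le1+\tfrac12\sum_{j=1}^d|\gamma_j|\,\|\nu_j(\TT^d)\|,
\end{equation}
so $u$ is a hermitian distribution. Given $\alpha,\beta\in\ZZ_+^d$, let $\gamma=\beta-\alpha$ and $\kappa_j=\min\{\alpha_j,\beta_j\}$. By \eqref{moment},
\[
T^{*\beta}T^\alpha=T^{*\gamma^+}\Big(I+\sum_j\kappa_j\Delta_j\Big)T^{\gamma^-}.
\]
Comparison with \eqref{gram} gives $\|Wp\|^2=Q_{u,\nu}(p)$. Also $\nu_j[p]\Le\|\Delta_j\|\,\|Wp\|^2$, so $(u,\nu)$ is admissible. Since $\cE$ is generating, $W$ extends to the required unitary.

(ii)$\Rightarrow$(i) Let $(u,\nu)$ be any admissible pair. By \eqref{adm} and \eqref{richter}, multiplication by $z_j$ preserves null vectors and is bounded on $\cD_\cE(u;\nu)$, and $\|z_jp\|^2-\|p\|^2=\nu_j[p]$. Since $\nu_j[z_ip]=\nu_j[p]$, the tuple $\sM_z$ is a toral $2$-isometry. As $\hat u(0)=I$, the constants form a generating subspace isometric to $\cE$. Hence every admissible pair occurs.

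The form $Q_{u,\nu}$ determines $\nu$ by \eqref{richter}, and then it determines $u$. This proves uniqueness.

(a) Let $\mathcal N=\bigvee\{T^\gamma\cE:\gamma\in\ZZ_+^d\setminus\{0\}\}$. Since $\cE$ is generating, $\mathcal N^\perp=\ker T^*$ and $\cE+\mathcal N$ is dense in $\cH$. Thus $\cE=\ker T^*$ if and only if $\cE\perp\mathcal N$, which is the stated condition on $u$.

(b) The subspace $\cE$ is semi-wandering if and only if \eqref{gram} vanishes whenever, for some $i$,
\begin{equation}\label{pairs}
\alpha_1=\cdots=\alpha_i=0,\qquad\beta_1=\cdots=\beta_{i-1}=0,\qquad\beta_i\ne0 .
\end{equation}
Assume this, and let $\gamma_i$ be the first non-zero coordinate of some $\gamma\ne0$. We claim that $\hat u(\gamma)=0$ and that $\hat\nu_j(\gamma)=0$ for $j>i$. Passing to $-\gamma$ if necessary, we may suppose that $\gamma_i>0$. The pair $(\alpha,\beta)=(\gamma^-,\gamma^+)$ gives $\hat u(\gamma)=0$. For $j>i$, the pair $(\gamma^-+e_j,\gamma^++e_j)$ then gives $\hat\nu_j(\gamma)=0$. Hence $u=m_d$, and $\hat\nu_j(\gamma)=0$ unless $\gamma_1=\cdots=\gamma_{j-1}=0$. The latter says that $\nu$ is triangular.

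Conversely, let $u=m_d$, let $\nu$ be triangular, and assume \eqref{pairs}. Then $\hat u(\beta-\alpha)=0$. Further, $\min\{\alpha_j,\beta_j\}=0$ for $j\Le i$, and $\hat\nu_j(\beta-\alpha)=0$ for $j>i$. So \eqref{gram} vanishes.

(c) Argue as in (b), with \eqref{pairs} replaced by $\alpha_i=0\ne\beta_i$. Now $\gamma_i$ may be any non-zero coordinate of $\gamma$, and $j$ may be any index other than $i$.
\end{proof}

\begin{corollary}\label{cor-inv}
Let $T$ and $T'$ be toral $2$-isometries generated by $\ker T^*$ and $\ker T'^*$, with data $(u,\nu)$ and $(u',\nu')$. Then $T$ and $T'$ are unitarily equivalent if and only if there is a unitary $V:\ker T^*\to\ker T'^*$ such that $u'=VuV^*$ and $\nu_j'=V\nu_jV^*$ for all $j$.
\end{corollary}

\begin{proof}
A unitary intertwining $T$ and $T'$ maps $\ker T^*$ onto $\ker T'^*$, and its restriction intertwines the data by their construction. Conversely, by \eqref{gram}, the map $T^\alpha x\mapsto T'^\alpha Vx$ extends to an intertwining unitary.
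\end{proof}

Part (c) also shows that analyticity is redundant in \cite[Theorem~2.4]{BCG}.

\begin{corollary}\label{cor-BCG}
A commuting pair is unitarily equivalent to $\sM_z$ on some $\cD(\mu_1,\mu_2)$ if and only if it is a toral $2$-isometry with a cyclic vector that spans a wandering subspace.
\end{corollary}

\section{Proof of Theorem~\ref{thm-tri} and a consequence}

We first solve \eqref{adm} for triangular data.

\begin{lemma}\label{lem-carleson}
For triangular $\nu$, the pair $(m_d,\nu)$ is admissible if and only if \eqref{carleson} holds for some $C$.
\end{lemma}

\begin{proof}
Necessity is clear. Assume \eqref{carleson}. After enlarging $C$, we may suppose that $C\Ge1$ and that \eqref{carleson} also holds for $j=d$, where $q$ is a constant. Put $Q=Q_{m_d,\nu}$.

Let $p=\sum_kz_j^kp_k$ with $p_k\in\cE[z_{j+1},\ldots,z_d]$. For $i<j$ we have $L_ip=0$. For $i>j$, triangularity gives $\nu_i[L_i^np]=\sum_k\nu_i[L_i^np_k]$. Hence, by \eqref{tails},
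\begin{equation}\label{layer}
Q(p)=\sum_{k\Ge0}Q(p_k)+\sum_{k\Ge1}\nu_j[L_j^kp].
\end{equation}
Since $p=p_0+z_jL_jp$, it follows that
\[
\nu_j[p]\Le2\nu_j[p_0]+2\nu_j[L_jp]\Le2C\,Q(p),\qquad p\in\cE[z_j,\ldots,z_d].
\]
Now write an arbitrary $p\in\cE[z]$ as $\sum_\kappa z_1^{\kappa_1}\cdots z_{j-1}^{\kappa_{j-1}}q_\kappa$ with $q_\kappa\in\cE[z_j,\ldots,z_d]$. Applying \eqref{layer} in the variables $z_1,\ldots,z_{j-1}$ in turn gives $\sum_\kappa Q(q_\kappa)\Le Q(p)$. By triangularity, $\nu_j[p]=\sum_\kappa\nu_j[q_\kappa]\Le2C\,Q(p)$.
\end{proof}

The next lemma is a case of Shimorin's analytic model \cite{Sh}. We include the short proof.

\begin{lemma}\label{lem-one}
Let $A$ be a $2$-isometry on $\cK$ for which $\cF=\ker A^*$ is generating. There is a holomorphic function $\pi:\DD\to\mathcal B(\cK,\cF)$ with the following properties:
\begin{enumerate}[\rm(i)]
\item for $w\in\DD$, the operator $A-w$ is injective, $\cK=\cF\dotplus(A-w)\cK$, and $\pi(w)$ is the corresponding projection onto $\cF$,
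\item if $\pi(w)h=0$ for all $w\in\DD$, then $h=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $L=(A^*A)^{-1}A^*$, so that $LA=I$, $AL=I-P_\cF$ and $L\cF=\{0\}$. Since $\Delta=A^*A-I\Ge0$, the operator $A-w$ is injective and $L$ is a contraction. Put $\pi(w)=P_\cF(I-wL)^{-1}$. This operator is the identity on $\cF$. It vanishes on $(A-w)\cK$ because $A-w=(I-wL)A$. Moreover,
\[
I=\pi(w)+(A-w)L(I-wL)^{-1}.
\]
This proves (i).

If $\pi(\cdot)h=0$, then $P_\cF L^nh=0$ for all $n$, and hence $h=A^nL^nh$. By \eqref{moment} and \eqref{toral},
\[
\|h\|^2=\|L^nh\|^2+n\inp{\Delta h}{h},\qquad n\Ge0.
\]
Thus $\inp{\Delta h}{h}=0$ and $\|h\|=\|L^nh\|$. But $L^n\to0$ strongly, since $L$ is a contraction, $\cF$ is generating, and $L^nA^k\cF=\{0\}$ for $n>k$. So $h=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-tri}]
By (a) and (b) of Theorem~\ref{thm-model}, a generating semi-wandering subspace must equal $\ker T^*$. The equivalence of (i) and (iii), and the assertion on admissibility, now follow from Theorem~\ref{thm-model} and Lemma~\ref{lem-carleson}.

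Assume (i), and let $\cH_j$ be as in Definition~\ref{def-w}. Since $T_j$ is bounded below,
\begin{equation}\label{split}
\cH_1=\cH,\qquad\cH_j=\cH_{j+1}\oplus T_j\cH_j=\bigvee_{n\Ge0}T_j^n\cH_{j+1}.
\end{equation}
So Lemma~\ref{lem-one} applies to $T_j|_{\cH_j}$ and gives $\pi_j:\DD\to\mathcal B(\cH_j,\cH_{j+1})$. For $h\in\cH$, define
\[
\tilde h(w)=\pi_d(w_d)\cdots\pi_1(w_1)h\in\cE,\qquad w\in\DD^d.
\]
This is holomorphic in $w$ and continuous in $h$. Since $\pi_j(w_j)T_j^ny=w_j^ny$ for $y\in\cH_{j+1}$, the vector $T^\alpha x$, $x\in\cE$, is sent to $w^\alpha x$. If $\tilde h=0$, then Lemma~\ref{lem-one}(ii), applied to $\pi_d,\ldots,\pi_1$ in turn, gives $h=0$. Thus $h\mapsto\tilde h$ identifies $\cH$, and hence $\cD_\cE(m_d;\nu)$, with a reproducing kernel Hilbert space of holomorphic functions on $\DD^d$, and it identifies $T$ with $\sM_z$. Repeated use of Lemma~\ref{lem-one}(i) gives
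\[
h=\tilde h(w)+\sum_{j=1}^d(T_j-w_j)g_j,\qquad g_j\in\cH_j,
\]
which solves Gleason's problem.

It remains to compare (i) and (ii). Put $\cK_0=\cH$ and $\cK_j=\ker T_1^*\cap\cdots\cap\ker T_j^*$. Each $\cK_{j-1}$ is invariant under $T_j^*$. Therefore,
\begin{equation}\label{kernels}
\text{if }T_j\cK_{j-1}\subseteq\cK_{j-1},\text{ then }\cK_{j-1}\ominus T_j\cK_{j-1}=\cK_j .
\end{equation}

(i)$\Rightarrow$(ii) The tuple $T$ and each $T_j$ are analytic, because they act by multiplication on holomorphic functions. By \eqref{split}, \eqref{kernels} and induction, $\cK_{j-1}=\cH_j$, and this space is invariant under $T_j$.

(ii)$\Rightarrow$(i) By \cite[Theorem~1]{R1988}, the kernel of the adjoint of an analytic $2$-isometry is generating. We apply this one variable at a time (cf.\ \cite{BGV1}). For $T_j|_{\cK_{j-1}}$ it gives, by \eqref{kernels}, $\cK_{j-1}=\bigvee_nT_j^n\cK_j$. Starting from $\cE=\cK_d$, downward induction yields $\cH_j=\cK_{j-1}$ for all $j$. Thus $\cE$ is generating. It is semi-wandering because $\cK_j\perp T_j\cH$.
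\end{proof}

For the spaces $\cD(\mu_1,\mu_2)$, the following consequence is due to Bera and Ghara \cite{BG}.

\begin{corollary}\label{cor-CD}
Let $T$ satisfy the conditions of Theorem~\ref{thm-tri}. For every $w\in\DD^d$, the Koszul complex of $T-w$ is exact except at the last stage, where the cohomology is isomorphic to $\cE$. If $1\Le n=\dim\cE<\infty$, then $T^*\in{\bf B}_n(\DD^d)$ and the essential Taylor spectrum of $T$ is $\partial(\DD^d)$.
\end{corollary}

\begin{proof}
Let $\cJ_j=\sum_{i<j}(T_i-w_i)\cH$. We claim that $\cH=\cH_j\dotplus\cJ_j$. This is trivial for $j=1$. If it holds for $j$, then $\cJ_{j+1}=(T_j-w_j)\cH_j\dotplus\cJ_j$, and Lemma~\ref{lem-one}(i) gives it for $j+1$.

It follows that $T_j-w_j$ is injective on $\cH/\cJ_j\cong\cH_j$. In other words, $z_1-w_1,\ldots,z_d-w_d$ is a regular sequence on the $\CC[z]$-module $\cH$. The Koszul complex of a regular sequence is exact except at the last stage \cite[Theorem~16.5]{M}, where we get $\cH/\cJ_{d+1}\cong\cE$.

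The spaces $\cJ_{d+1}=\{h:\tilde h(w)=0\}$ are closed, and their intersection over $w$ is zero. So $T^*\in{\bf B}_n(\DD^d)$. The Fredholm index of $T-w$ is $\pm n$ on $\DD^d$. Outside $\overline\DD^d$ the tuple $T-w$ is invertible, since each $T_j$ has spectral radius $1$ by \eqref{moment}. The index is locally constant \cite{Cu1981}, so no point of $\partial(\DD^d)$ is a Fredholm point.
\end{proof}

From now on, $\tau$ denotes the measure on the diagonal of $\TT^2$ given by
\[
\tau[p]=\int_\TT|p(t,t)|^2\,dm_1(t).
\]

\begin{remark}\label{rmk-larger}
The pair $\nu=(\tau,0)$ is triangular and satisfies \eqref{carleson}. By \eqref{richter}, in $\cD_\CC(m_2;\nu)$ the $\sM_{z_1}$-orbit of $z_1-z_2$ is bounded, while that of $1$ is not.

This cannot happen for two vectors $(z_1-z_2)f$ and $f$ of $\cD_\cE(\mu_1,\mu_2)$. Indeed, by \eqref{moment}, the $\sM_{z_1}$-orbit of $f$ is bounded if and only if $\inp{\Delta_1f}{f}=0$. The completion for this form, which equals $(\mu_1\times m_1)[\,\cdot\,]$ on polynomials, is a vector-valued Hardy space in the variable $z_2$. On it $z_1$ acts as a constant isometry $V$, and $V-z_2$ is injective. Hence $\sM_z$ on $\cD_\CC(m_2;\nu)$ is not similar to a part of $\sM_z$ on any $\cD_\cE(\mu_1,\mu_2)$.
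\end{remark}

\section{Proof of Theorem~\ref{thm-schur}}

The proof rests on the classical one-step completion of a positive matrix (see \cite{DG}). It applies here because, in each degree, \eqref{richter} fixes all of the Gram matrix except its corner entry.

\begin{proof}[Proof of Theorem~\ref{thm-schur}]
Put $v=u-\epsilon(\nu_1+\nu_2)$, $Q=Q_{v,\nu}$ and $c_n=\hat v(-n,n)$. Then $(u,\nu)$ is admissible with constant $\epsilon$ if and only if $c_0=1-\epsilon(\nu_1+\nu_2)(\TT^2)$ and $Q\Ge0$. By circularity, $Q\Ge0$ if and only if $Q\Ge0$ on each $\cP_n$. By \eqref{gram}, $Q|_{\cP_n}$ depends only on $\nu$ and $c_0,\ldots,c_n$, and $c_n=Q(z_1^n,z_2^n)$. Positivity on $\cP_0$ means that $c_0\Ge0$.

Let $n\Ge1$, and suppose that $Q\Ge0$ on $\cP_{n-1}$. By \eqref{richter}, the restrictions of $Q$ to $z_1\cP_{n-1}$ and to $z_2\cP_{n-1}$ are nonnegative and do not involve $c_n$. Both spaces contain $\mathcal N=z_1z_2\cP_{n-2}$. So there are $r_1,r_2\in\mathcal N$, unique up to null vectors, such that $x_j=z_j^n-r_j$ is $Q$-orthogonal to $\mathcal N$. Since $\cP_n=\mathcal N+\CC x_1+\CC x_2$, we have $Q\Ge0$ on $\cP_n$ if and only if
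\[
|Q(x_1,x_2)|^2\Le Q(x_1)Q(x_2).
\]
As $Q(x_1,x_2)=c_n-Q(r_1,r_2)$, this holds if and only if \eqref{schur} holds for some $a_n\in\overline\DD$.

Finally, every sequence produced by \eqref{schur} satisfies $|c_n|^2\Le Q(z_1^n)Q(z_2^n)=O(n^2)$, and so it does define a distribution.
\end{proof}

\section{Proof of Theorem~\ref{thm-X}}

The obstruction is a form of the Leibniz rule.

\begin{lemma}\label{lem-leibniz}
Let $f$ be an element of a first-order Dirichlet space, and let $p$ be a scalar polynomial with $|p|\Le1$ on $\overline\DD^d$. Then
\[
\|p^2f\|\Le2\|pf\|+\|f\|.
\]
\end{lemma}

\begin{proof}
For a polynomial $f$, we have the pointwise identities
\begin{align*}
J(p^2f)&=2p\,J(pf)-p^2\,Jf,\\
K(p^2f)&=(p(z)+p(w))\,K(pf)-p(z)p(w)\,Kf.
\end{align*}
In each line, the two scalar factors have modulus at most $2$ and $1$, respectively. The triangle inequality therefore proves the assertion for the forms \eqref{first}. It passes to pointwise limits of such forms, and then to the completion, because $\sM_z$ is bounded.
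\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-X}]
For $f$ holomorphic on $\DD^2$, put $g(t)=f(t,t)$ and
\[
Rf=\frac{g(z_1)-2f+g(z_2)}{z_1-z_2}.
\]
The numerator vanishes on the diagonal, so $Rf$ is holomorphic. We have
\begin{equation}\label{recover}
2f=g(z_1)+g(z_2)-(z_1-z_2)Rf,
\end{equation}
and $\|g(z_1)+g(z_2)\|_{H^2(\DD^2)}\Ge\|g\|_{H^2(\DD)}$. Hence $f\mapsto(Rf,g)$ is a bounded map from $\sX$ into $H^2(\DD^2)\oplus H^2(\DD)$. It is bijective, with bounded inverse given by \eqref{recover}. Polynomials correspond to pairs of polynomials. So $\sX$ is a reproducing kernel Hilbert space in which the polynomials are dense. By \eqref{recover}, the functions in $\sX$ that vanish on the diagonal form the space $(z_1-z_2)H^2(\DD^2)$.

A direct computation gives
\[
R(z_1f)=z_1Rf-g(z_2),\qquad R(z_2f)=z_2Rf+g(z_1).
\]
In each formula the two terms are orthogonal in $H^2(\DD^2)$. Therefore
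\begin{equation}\label{X-defect}
\|z_jf\|_\sX^2=\|f\|_\sX^2+\|g\|_{H^2(\DD)}^2,\qquad j=1,2.
\end{equation}
The last term is unchanged when $f$ is multiplied by a coordinate. So $\sM_z$ is a toral $2$-isometry with cyclic vector $1$. It is analytic because $\sX$ consists of holomorphic functions. Since $R1=0$, we have $\inp{f}{1}_\sX=f(0)$, and hence $\ker\sM_z^*=\CC1$.

Fix $w\in\DD^2$, and let $\cJ=(z_1-w_1)\sX+(z_2-w_2)\sX$. Given $f\in\sX$, write $g=g(w_1)+(t-w_1)g_1$ with $g_1\in H^2(\DD)$, and choose $f_1\in\sX$ with $f_1(t,t)=g_1(t)$. Then
\[
f-g(w_1)-(z_1-w_1)f_1=(z_1-z_2)F\quad\text{for some }F\in H^2(\DD^2).
\]
Gleason's problem can be solved for $H^2(\DD^2)$ (take $\nu=0$ in Theorem~\ref{thm-tri}), so $(z_1-z_2)(F-F(w))\in\cJ$. Thus $\sX=\cJ+\CC1+\CC(z_1-z_2)$. Being an operator range of finite codimension, $\cJ$ is closed. It contains every polynomial that vanishes at $w$, so $\cJ=\{f\in\sX:f(w)=0\}$. This proves that $\sM_z^*\in{\bf B}_1(\DD^2)$.

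Finally, let $p_n=(z_1^n+z_2^n)/2$ for $n\Ge1$. Then $|p_n|\Le1$ on $\overline\DD^2$, and $Rp_n=0$, so that $\|p_n\|_\sX^2=1/2$. On the other hand, $2p_n^2=p_{2n}+z_1^nz_2^n$, and $\|z_1^nz_2^n\|_\sX^2=1+2n$ by \eqref{X-defect}. Hence $\|p_n^2\|_\sX\to\infty$.

Suppose that $X$ is bounded, bounded below, and intertwines $\sM_z$ with the multiplication pair on a first-order Dirichlet space. Lemma~\ref{lem-leibniz}, applied to $f=X1$, gives
\[
\|Xp_n^2\|\Le2\|Xp_n\|+\|X1\|\Le3\|X\|,\qquad n\Ge1.
\]
This is a contradiction.
\end{proof}

\begin{remark}
The data of $\sX$ are circular, with $\nu_1=\nu_2=\tau$. From $\|z_j^n\|_\sX^2=1+n$ and $Rz_1^n=-Rz_2^n$ we get $\hat u(-n,n)=-n$ for $n\Ge1$. So the potential need not even be a signed measure, and the constant $\frac12$ in \eqref{growth} is best possible.
\end{remark}

\section{Proof of Theorem~\ref{thm-Y}}\label{S7}

We first find an inequality which a Brownian extension would force.

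\begin{lemma}\label{lem-brown}
Let $B_1,B_2$ be commuting $2$-isometries, with $B_1$ a Brownian unitary, and put $\Delta_j=B_j^*B_j-I$. There is a constant $C$ with the following property. Let $N\Ge1$, let $h$ be a vector with $\|B_1^nB_2^nh\|^2=O(n)$, and put
\[
h'=(B_1^N+B_2^N)h,\qquad h''=(B_1^{2N}-B_2^{2N})h,\qquad y=(B_1^N-B_2^N)h.
\]
Then
\begin{equation}\label{brown-ineq}
N\inp{\Delta_1h}{h}\Le C\big(\|h\|^2+\|h'\|^2+\|h''\|^2+N\inp{(\Delta_1+\Delta_2)y}{y}\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $\Omega=B_2^*\Delta_1B_2-\Delta_1=B_1^*\Delta_2B_1-\Delta_2$. Then $B_j^*\Omega B_j=\Omega$ for $j=1,2$, and
\[
\|B_1^lB_2^nx\|^2=\inp{(I+l\Delta_1+n\Delta_2+ln\,\Omega)x}{x},\qquad l,n\Ge0.
\]
It follows that $\Omega\Ge0$, that $\ker\Omega$ is invariant under $B_1$ and $B_2$, and that $h\in\ker\Omega$. The restriction of $(B_1,B_2)$ to $\ker\Omega$ is a toral $2$-isometry. If $x\in\ker\Delta_1$, then $\|B_1^lB_2x\|\Le\|B_2\|\,\|x\|$ for all $l$, and so $x\in\ker\Omega$.

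Write $B_1$ as in \eqref{brown}, so that $\Delta_1=0\oplus\sigma^2I$. Let $\xi$ be the second component of $h$, and put $k=(0,U^{*N}\xi)$. Then $B_1^Nk-h\in\ker\Delta_1$. Hence $\inp{\Omega k}{k}=\inp{\Omega B_1^Nk}{B_1^Nk}=0$, that is, $k\in\ker\Omega$.

Put $A_j=B_j^N$ and $[x,x']_j=N\inp{\Delta_jx}{x'}$. For $x,x'\in\ker\Omega$,
\begin{equation}\label{rules}
\inp{A_jx}{A_jx'}=\inp{x}{x'}+[x,x']_j,\qquad[A_ix,A_ix']_j=[x,x']_j.
\end{equation}
Let $a=[h,h]_1=N\sigma^2\|k\|^2$ and $b=[h,A_1k]_2$, and let $M^2$ be the expression in parentheses in \eqref{brown-ineq}. By \eqref{rules}, for $|\alpha|\Le3$ both $\|A^\alpha k\|^2$ and $[A^\alpha k,A^\alpha k]_j$ are at most a constant times $a$. Here and below, constants depend only on $B_1$ and $B_2$. Write $s\approx t$ if $|s-t|$ is at most a constant times $M\sqrt a$.

We now use \eqref{rules} and the Cauchy--Schwarz inequality three times. First, since $A_1h-A_2h=y$ and $A_1k-h\in\ker\Delta_1$,
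\[
[h,A_2k]_1=[A_1h,A_1A_2k]_1\approx[A_2h,A_1A_2k]_1=[h,A_1k]_1=a.
\]
Second, since $h'=A_1h+A_2h$,
\[
0\approx\inp{h'}{A_1A_2k}=\inp{h}{A_2k+A_1k}+[h,A_2k]_1+[h,A_1k]_2\approx a+b.
\]
Third, since $h''=A_1h'-A_2h'$ and $h'=2A_1h-y$,
\begin{align*}
0\approx\inp{h''}{A_1^2A_2k}&=\inp{h'}{A_1A_2k-A_1^2k}+[h',A_1A_2k]_1-[h',A_1^2k]_2\\
&\approx2[h,A_2k]_1-2[h,A_1k]_2\approx2a-2b.
\end{align*}
Therefore $a\approx0$, which is \eqref{brown-ineq}.
\end{proof}

Next we construct forms which violate this inequality at a given scale $N$. Let $\psi_N(j)=2\operatorname{dist}(j,2N\ZZ)$, and define a hermitian form $q_N$ on $\CC[z_1,z_2]$ by
\[
q_N(z^\alpha,z^\beta)=\begin{cases}|\alpha|-\psi_N(\alpha_1-\beta_1)&\text{if }|\alpha|=|\beta|,\\0&\text{otherwise.}\end{cases}
\]
Put $\mathcal S_N=\{1,\ z_1^N+z_2^N,\ z_1^{2N}-z_2^{2N}\}$.

\begin{lemma}\label{lem-qN}
For every polynomial $p$, the following statements hold:
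\begin{enumerate}[\rm(i)]
\item $q_N(z_jp)=q_N(p)+\tau[p]$ for $j=1,2$,
\item $q_N(p)\Ge0$ and $\tau[p]\Le8\big(\|p\|_{H^2}^2+q_N(p)\big)$,
\item $\sup\{q_N(fp):N\Ge1,\ f\in\mathcal S_N\}<\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is immediate from the definition.

(ii) All three forms make the spaces $\cP_n$ orthogonal, so we may assume that $p=\sum_{j=0}^nb_jz_1^jz_2^{n-j}$. Then $\tau[p]=|\sum_jb_j|^2$. Let $s$ be the $2N$-periodic function on $\ZZ$ which equals $1$ on $\{0,\ldots,N-1\}$ and $-1$ on $\{-N,\ldots,-1\}$. If $0\Le j\Le N$ and $1\Le l\Le N$, then $s(j-l)=1$ exactly when $l\Le j$. Hence
\[
\sum_{l=1}^ns(j-l)s(k-l)=n-2|j-k|,\qquad0\Le j,k\Le n\Le N.
\]
For arbitrary $j,k\in\ZZ$, the summand is $N$-periodic in $l$. So $\sum_{l=1}^Ns(j-l)s(k-l)$ is an even $2N$-periodic function of $j-k$, and by the last formula it equals $N-\psi_N(j-k)$. Consequently,
\[
q_N(p)=\sum_{l=1}^{\min\{n,N\}}\Big|\sum_{j=0}^ns(j-l)b_j\Big|^2+\max\{n-N,0\}\,\tau[p]\Ge0.
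\]
The bound for $\tau[p]$ is clear if $n=0$ or $n>N$. If $1\Le n\Le N$, then the term with $l=1$ is $|\sum_jb_j-2b_0|^2$, and so $\tau[p]\Le2q_N(p)+8|b_0|^2$.

(iii) By (i) and (ii), multiplication by $z_j$ has norm at most $3$ for the norm $(\|\cdot\|_{H^2}^2+q_N)^{1/2}$. So multiplication by $p$ is bounded uniformly in $N$. Since $\psi_N(N)=2N$ and $\psi_N(2N)=0$, each $f\in\mathcal S_N$ satisfies $q_N(f)=0$. As $\|f\|_{H^2}^2\Le2$, the assertion follows.
\end{proof}

It remains to combine infinitely many scales in one cyclic space.

\begin{proof}[Proof of Theorem~\ref{thm-Y}]
For $l,k\Ge1$, put
\[
\omega_l=e^{2\pi i/l},\qquad p^{(l)}(z)=p(z_1,\omega_lz_2),\qquad h_k=\prod_{l<k}(z_2-\omega_lz_1).
\]
The $\omega_l$ are distinct. Hence $\tau[h_k^{(l)}]=0$ for $l<k$, and $\tau[h_k^{(k)}]>0$. For numbers $0<\epsilon_l\Le2^{-l}$ and positive integers $N_l$ to be chosen below, define
\begin{equation}\label{Y-norm}
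\|p\|_\sY^2=\|p\|_{H^2}^2+\sum_{l\Ge1}\epsilon_l\,q_{N_l}(p^{(l)}),\qquad\eta[p]=\sum_{l\Ge1}\epsilon_l\,\tau[p^{(l)}].
\end{equation}
The first series converges because $|q_N(z^\alpha,z^\beta)|\Le|\alpha|$. By Lemma~\ref{lem-qN},
\[
\|z_jp\|_\sY^2=\|p\|_\sY^2+\eta[p],\qquad\eta[z_jp]=\eta[p]\Le8\|p\|_\sY^2.
\]
The spaces $\cP_n$ are mutually orthogonal, and the norm dominates that of $H^2(\DD^2)$. So the completion $\sY=\bigoplus_n\cP_n$ is a reproducing kernel Hilbert space contained in $H^2(\DD^2)$. On it $\sM_z$ is an analytic toral $2$-isometry, and the cyclic vector $1$ spans $\ker\sM_z^*$.

We choose $\epsilon_1,N_1,\epsilon_2,N_2,\ldots$ in this order. Once $N_k$ has been chosen, we put $y_k=(z_1^{N_k}-z_2^{N_k})h_k$. At step $k$, first take $\epsilon_k\in(0,2^{-k}]$ so small that, for all $j<k$ and $f\in\mathcal S_{N_j}$,
\begin{equation}\label{small}
\epsilon_k\sup_Nq_N\big((fh_j)^{(k)}\big)\Le2^{-k},\qquad\epsilon_kN_j\,\tau[y_j^{(k)}]\Le2^{-k}.
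\end{equation}
Next, there is a constant $C_k$ such that, for every positive multiple $N$ of $k$ and every $f\in\mathcal S_N$,
\begin{equation}\label{Ck}
\|fh_k\|_{H^2}^2+\sum_{l<k}\epsilon_l\,q_{N_l}\big((fh_k)^{(l)}\big)+\epsilon_k\,q_N\big((fh_k)^{(k)}\big)\Le C_k.
\end{equation}
Indeed, the first term is at most $4\|h_k\|_{H^2}^2$. For $l<k$, Lemma~\ref{lem-qN}(i) shows that $q_{N_l}(z^\alpha h_k^{(l)})$ does not depend on $\alpha$, which bounds the middle terms. The last term is bounded by Lemma~\ref{lem-qN}(iii), since $\omega_k^N=1$ gives $f^{(k)}=f$. Now take for $N_k$ a multiple of $k$ such that
\[
N_k\,\epsilon_k\,\tau[h_k^{(k)}]\Ge k(C_k+1).
\]

Note that $\tau[y_k^{(l)}]=0$ for $l\Le k$. So \eqref{Y-norm}, \eqref{small} and \eqref{Ck} give, for all $k\Ge1$ and $f\in\mathcal S_{N_k}$,
\begin{equation}\label{three}
\|fh_k\|_\sY^2\Le C_k+1,\qquad N_k\,\eta[y_k]\Le1,\qquad N_k\,\eta[h_k]\Ge k(C_k+1).
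\end{equation}

Suppose that $X\sM_{z_j}=B_jX$, where $X$ is bounded and bounded below and $(B_1,B_2)$ is as in the theorem. For every polynomial $p$ we have $\|B_1^nB_2^nXp\|^2=O(n)$. Moreover,
\[
\inp{(B_j^*B_j-I)Xp}{Xp}=\lim_{n\to\infty}\frac{\|X(z_j^np)\|^2}{n},
\]
and this lies between two fixed positive multiples of $\eta[p]$. Apply Lemma~\ref{lem-brown} with $h=Xh_k$ and $N=N_k$. If the Brownian unitary is $B_2$, interchange the indices, which does not change the right-hand side of \eqref{brown-ineq}. By \eqref{three}, we obtain
\[
k(C_k+1)\Le C'\big(3(C_k+1)+1\big)
\]
with $C'$ independent of $k$. This is false for $k>4C'$.
\end{proof}

\section{Concluding remarks}

Theorem~\ref{thm-model} models all toral $2$-isometries. Theorems~\ref{thm-X} and \ref{thm-Y} show that, unlike in one variable, it cannot be replaced by a first-order model with positive weights or by Brownian unitaries.

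Two points are not settled here. First, Theorems~\ref{thm-tri} and \ref{thm-schur} solve the inequality \eqref{adm} only for semi-wandering subspaces and for circular cyclic pairs. For other data it remains a positivity condition, and we do not have a free parametrization of its solutions. Second, we have no intrinsic description of the toral $2$-isometries that do act on a first-order Dirichlet space, or that do extend to commuting Brownian unitaries. Lemmas~\ref{lem-leibniz} and \ref{lem-brown} give necessary conditions.

\end{document}
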